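\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\so}{\scriptscriptstyle\rm I}
\newcommand{\st}{\scriptscriptstyle\rm I\hspace{-1pt}I}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bs}{\bar s}
\newcommand{\bt}{\bar t}
\newcommand{\bw}{\bar w}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\kp}{{\kappa'}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\begin{center}
{\LARGE\bf Scalar products of Bethe vectors\\[2mm]
in elliptic models with $\mathfrak{gl}(m|n)$ symmetry.\\[2mm]
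Reshetikhin formula and Gaudin norm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
We prove a Reshetikhin formula for the scalar product of generic Bethe vectors in models with the elliptic dynamical
$R$-matrix of $\mathfrak{gl}(m|n)$, for any rank and any grading. The highest coefficient is found in closed form, as a
special value of an elliptic weight function. For $\mathfrak{gl}(2|1)$ we express it through one determinant, whose rational
limit is the determinant of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov.

As an application we prove the Gaudin hypothesis for these models: the norm of an on-shell Bethe vector, averaged over the
dynamical parameters, is an explicit multiple of the Jacobian of the Bethe equations.
\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz, norms and form factors are obtained from scalar products of Bethe vectors. For generic Bethe
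parameters the scalar product is a sum over partitions of the parameters, bilinear in one function called the highest
coefficient. This sum formula was found for $\mathfrak{gl}(2)$ in \cite{Kor82,IzeK84}, where the highest coefficient is the
domain wall partition function (DWPF) computed in \cite{Ize87}. The case of $\mathfrak{gl}(3)$ is due to Reshetikhin
\cite{Res86}, with an explicit highest coefficient given in \cite{Whe14}. In \cite{HLPRS16} the sum formula was proved for the
rational $\mathfrak{gl}(2|1)$ $R$-matrix, and the highest coefficient was shown to be a determinant.

Later work extended the sum formula to the rational $\mathfrak{gl}(m|n)$ models in the standard grading \cite{HLPRS17a}, to
the trigonometric $\mathfrak{gl}(n)$ models \cite{HLPRS17c}, and to the rational $\mathfrak{o}(2n+1)$ models \cite{LPR25}. In
these papers the highest coefficient is described by recursions. The corresponding Gaudin formulas for the norm were proved in
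\cite{TV96,HLPRS17b,HLPRS17c,LPR25}.

The rational and trigonometric $\mathfrak{gl}(m|n)$ models are limits of elliptic face models \cite{JMO88,Oka91}, whose
$R$-matrix depends on dynamical parameters. The algebraic Bethe ansatz for the non-graded face models is known
\cite{FV96,HSY03}. Their scalar products have been studied in rank one: the DWPF was computed in \cite{Ros09,PRS08}, and
scalar products with an on-shell vector in \cite{LT13}; see \cite{SZZ20} for the eight-vertex model. We are not aware of a sum
formula or a norm formula for a face model of higher rank.

In this paper we obtain both, for all $m$, $n$ and all gradings. Theorem~\ref{T-sum} is the sum formula. The dynamical
parameters enter it only through the two highest coefficients, with shifts that do not depend on the partition.
Theorem~\ref{T-HC} gives the highest coefficient in closed form, and theorem~\ref{T-det} gives its determinant representation
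for $\mathfrak{gl}(2|1)$. The result of \cite{HLPRS16} is the rational limit of the case $(m|n)=(2|1)$. Finally,
theorem~\ref{T-norm} is the Gaudin formula.

Our proof of the sum formula needs neither the multiple actions of \cite{HLPRS16} nor the coproduct argument of
\cite{HLPRS17a}. We show that the vacuum expectation value of a product of monodromy matrices is diagonal in the
Gelfand--Tsetlin basis of the {\it auxiliary} spaces. The sum formula is the resulting spectral decomposition. The basis itself
is well known. It is the $F$-basis of \cite{MS00,ABFR00}, and for elliptic $\mathfrak{gl}(n)$ it was related to weight
functions in \cite{Kon18,KM24}; see also \cite{RTV19}, and \cite{GMS25} for its relation to nested Bethe vectors. We derive the
graded version that we need. For the norm we follow the induction of Korepin \cite{Kor82}, working modulo total differences in
the dynamical parameters.

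Section~\ref{S-N} describes the models and the notation. Section~\ref{S-NT} introduces the Gelfand--Tsetlin vectors and the
Bethe vectors. The sum formula and the norm formula are stated in section~\ref{S-GF}, and the former is proved in
section~\ref{S-VE}. The highest coefficient is computed in section~\ref{S-HC}, and for $\mathfrak{gl}(2|1)$ in
section~\ref{S-21}. Section~\ref{S-norm} contains the proof of the norm formula. The three appendices treat the Yang--Baxter
equation, the DWPF, and averaging over the dynamical parameters.

\section{Description of the model\label{S-N}}

\subsection{Elliptic $\mathfrak{gl}(m|n)$-based models}

Let $[u]=\theta_1(u|\tau)$ be the odd theta function with zeros on $\ZZ+\tau\ZZ$ and $[u+1]=-[u]$. Fix $c$ with $[c]\ne0$ and put
\begin{equation}\label{func}
\begin{gathered}
g(u,v)=\frac{[c]}{[u-v]},\qquad f(u,v)=\frac{[u-v+c]}{[u-v]},\qquad h(u,v)=\frac{[u-v+c]}{[c]},\\
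G(u,x)=\frac{[c][u+x]}{[u][x]},\qquad d(x)=\frac{[x+c][x-c]}{[x]^2}.
\end{gathered}
\end{equation}
Let $N=m+n$. The grading is any sequence $\ve_1,\dots,\ve_N$ of $m$ signs $+1$ and $n$ signs $-1$. We set $\chi_i(u,v)=1$ if
$\ve_i=1$ and $\chi_i(u,v)=h(u,v)$ if $\ve_i=-1$, and
\begin{equation}\label{fi}
f_i(u,v)=G(u-v,\ve_ic)=f(u,v)\frac{\chi_i(v,u)}{\chi_i(u,v)}.
\end{equation}

The space $V$ has a basis $e_1,\dots,e_N$. The weight of $e_i$ is the vector $\wh i\in\mathbb C^N$ whose only nonzero
coordinate is the $i$-th one, equal to $\ve_ic$. We put $\delta=\wh1+\dots+\wh N$. The $R$-matrix acts in $V\otimes V$ and
depends on a dynamical parameter $p\in\mathbb C^N$. We write it in braid form:
\begin{equation}\label{R}
f(u,v)\,R(u,v;p)\,e_i\otimes e_j=
\begin{cases}
f_i(u,v)\,e_i\otimes e_i,& i=j,\\
G(u-v,p_j-p_i)\,e_i\otimes e_j+e_j\otimes e_i,& i>j,\\
G(u-v,p_j-p_i)\,e_i\otimes e_j+d(p_j-p_i)\,e_j\otimes e_i,& i<j.
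\end{cases}
\end{equation}
Up to a gauge transformation these are the face weights of \cite{Oka91}.

Shifts of $p$ are governed by the following rule. In a tensor product of weight spaces we assign a {\it height} to both ends and
to each gap between the factors. The height at the left end is given, and passing a factor from left to right adds its weight.
An operator, vector or covector that occupies consecutive factors is evaluated at the height immediately to its left. With this
rule (see appendix~\ref{A-YB})
\begin{equation}\label{YB}
\begin{gathered}
R(u,u)=1,\qquad R(v,u)R(u,v)=1,\\
R_{12}(u_2,u_3)R_{23}(u_1,u_3)R_{12}(u_1,u_2)=R_{23}(u_1,u_2)R_{12}(u_1,u_3)R_{23}(u_2,u_3).
\end{gathered}
\end{equation}

The {\it mirror image} $\dagger$ of an expression is obtained by transposing it, reversing the order of the factors, and
replacing every height $q$ by $\delta-q$. The $R$-matrix is its own mirror image. Indeed, \eqref{R} gives
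\begin{equation}\label{mirR}
\langle e_k^*\otimes e_l^*,R(u,v;p)\,e_i\otimes e_j\rangle=
\langle e_j^*\otimes e_i^*,R(u,v;\delta-p-\wh i-\wh j)\,e_l\otimes e_k\rangle .
\end{equation}

Let $\mathcal H$ be a space graded by weights in $\mathbb C^N$. A monodromy matrix is a weight preserving map
$T(u;p):V\otimes\mathcal H\to\mathcal H\otimes V$, $e_j\otimes\psi\mapsto\sum_iT_{ij}(u;p)\psi\otimes e_i$, meromorphic in $u$
and $p$, that satisfies on $V\otimes V\otimes\mathcal H$ the relation
\begin{equation}\label{RTT}
R_{23}(u,v)\,T_{12}(u)\,T_{23}(v)=T_{12}(v)\,T_{23}(u)\,R_{12}(u,v).
\end{equation}
We assume that there are a vector $|0\rangle$ of some weight $\mu$ and a covector $\langle0|$, vanishing on the other weight
spaces, such that $\langle0|0\rangle=1$ and
\begin{equation}\label{vac}
T_{ii}(u;p)|0\rangle=\lambda_i(u)|0\rangle,\quad \langle0|T_{ii}(u;p)=\lambda_i(u)\langle0|,\quad
T_{ij}|0\rangle=0,\quad \langle0|T_{ji}=0\quad(i>j).
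\end{equation}
The functions $\lambda_i$ and the weight $\mu$ are not specified further. An example is the inhomogeneous chain
$\mathcal H=V^{\otimes L}$, where $T(u)$ is a product of matrices $R(u,z_l)$ and $|0\rangle=e_1^{\otimes L}$. Diagonal twists are
included, since multiplying $T_{ij}$ by a constant depending on $i$ preserves \eqref{RTT}.

\begin{rmk}\label{R-lim}
Replace $[u]$ by $u$ or $\sin\pi u$ and send all $p_i-p_j$ to infinity, in the imaginary direction for the sine. This gives
the rational and trigonometric vertex models. Every theta function identity used below has a limit, so the proofs apply to these
models as well. In the rational limit $fR=P+g$, where $P$ is the graded permutation, apart from a sign for the exchange of two
different odd vectors. This sign does not occur for $n\le1$. In general it is removed by a diagonal twist, which multiplies the
$T_{ij}$ by signs depending on the weights.
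\end{rmk}

\subsection{Notation}

We follow the conventions of \cite{HLPRS16}. A bar denotes a set of variables, $\bu_a=\bu\setminus\{u_a\}$, and
$\bu\Rightarrow\{\bu_{\so},\bu_{\st}\}$ is a partition into two subsets. A function of one or two variables applied to sets means
the product over their elements. We write $|\bu|$ for the sum of the elements, and
$\Delta(\bu)=\prod_{a>b}g(u_a,u_b)$, $\Delta'(\bu)=\prod_{a<b}g(u_a,u_b)$. A set is {\it generic} if no difference of two of its
elements equals $0$ or $\pm c$ modulo $\ZZ+\tau\ZZ$. For a height $p$ we abbreviate
\begin{equation}\label{pij}
p_{ij}=p_i-p_j+\ve_jc .
\end{equation}

A {\it coloring} of $\bu$ is a map $\gamma:\bu\to\{1,\dots,N\}$. Its weight is $\wh\gamma=\sum_u\wh{\gamma(u)}$. Two colorings
have the same weight if and only if they take each value equally often. We put $\lambda_\gamma(u)=\lambda_{\gamma(u)}(u)$ and
\begin{equation}\label{phi}
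\vp_{ij}(u,v)=\begin{cases}1,&i>j,\\ \chi_i(v,u),&i=j,\\ f(v,u),&i<j,\end{cases}\qquad
\vp_\gamma(u,v)=\vp_{\gamma(u)\gamma(v)}(u,v),\qquad \vp_{\beta/\gamma}=\frac{\vp_\beta}{\vp_\gamma}.
\end{equation}
Note that $\vp_\gamma(u,u)=1$. For an ordered set let $\Phi_\gamma(\bu)=\prod_{a<b}\vp_\gamma(u_a,u_b)$.

Bethe parameters form collections $\bt=\{\bt^1,\dots,\bt^{N-1}\}$, and $\bt^0=\bt^N=\emptyset$. The elements of $\bt^k$ are said to
have {\it level} $k$. Such a collection has two standard colorings: $\kappa=k$ and $\kp=k+1$ on $\bt^k$. For two collections we define
\begin{equation}\label{Om}
\Omega(\bu|\bv)=\prod_{k=1}^{N-1}\frac{f(\bu^k,\bv^k)\,\chi_k(\bv^k,\bu^k)}{\chi_{k+1}(\bu^k,\bv^k)}\;f_{k+1}(\bv^{k+1},\bu^k).
\end{equation}
This is a product over pairs of variables. If $u$ has level $k$ and $v$ has level $l$, then
\begin{equation}\label{Om-phi}
\Omega(u|v)=\frac{\vp_{kl}(u,v)}{\vp_{k+1,l}(u,v)}\;\frac{\vp_{l,k+1}(v,u)}{\vp_{l+1,k+1}(v,u)},
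\end{equation}
as one checks in the four cases $l<k$, $l=k$, $l=k+1$ and $l>k+1$.

\section{Necessary tools\label{S-NT}}

\subsection{Gelfand--Tsetlin vectors}

Let $\gamma$ be a coloring of a generic set $\bu$ with $M$ elements. For every ordering of $\bu$ we define a vector
$\xi_\gamma(\bu;p)\in V^{\otimes M}$ and a covector $\eta_\gamma(\bu;p)$. First set
\begin{equation}\label{GT0}
\begin{aligned}
\xi_\gamma(\bu)&=\Phi_\gamma(\bu)^{-1}\,e_{\gamma(u_1)}\otimes\dots\otimes e_{\gamma(u_M)}
&&\text{if }\ \gamma(u_1)\ge\dots\ge\gamma(u_M),\\
\eta_\gamma(\bu)&=\Phi_\gamma(\bu)\;e^*_{\gamma(u_1)}\otimes\dots\otimes e^*_{\gamma(u_M)}
&&\text{if }\ \gamma(u_1)\le\dots\le\gamma(u_M).
\end{aligned}
\end{equation}
Then pass to the other orderings by the relations
\begin{equation}\label{GT1}
\begin{aligned}
R(u,v)\,\xi_\gamma(\dots,u,v,\dots)&=\xi_\gamma(\dots,v,u,\dots),\\
\eta_\gamma(\dots,v,u,\dots)\,R(u,v)&=\eta_\gamma(\dots,u,v,\dots).
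\end{aligned}
\end{equation}
By \eqref{fi}, the expressions \eqref{GT0} satisfy \eqref{GT1} for neighbors of equal color. Together with \eqref{YB} this shows
that the definition is consistent. Moreover,
\begin{equation}\label{mirGT}
\eta_\gamma(u_1,\dots,u_M)=\vp_\gamma(\bu,\bu)\;\xi_\gamma(u_M,\dots,u_1)^\dagger .
\end{equation}
This is clear for increasing colors, and it extends to all orderings by \eqref{mirR}.

\begin{lemma}\label{L-end}
Let $\gamma$ be a coloring of $\{u,\bu\}$ and $i=\gamma(u)$. Then
\begin{equation}\label{end}
\begin{aligned}
\xi_\gamma(u,\bu)&=\vp_\gamma(u,\bu)^{-1}\,e_i\otimes\xi_\gamma(\bu)+\textstyle\sum_{k>i}e_k\otimes(\dots),\\
\xi_\gamma(\bu,u)&=\vp_\gamma(\bu,u)^{-1}\,\xi_\gamma(\bu)\otimes e_i+\textstyle\sum_{k<i}(\dots)\otimes e_k,\\
\eta_\gamma(u,\bu)&=\vp_\gamma(u,\bu)\;e^*_i\otimes\eta_\gamma(\bu)+\textstyle\sum_{k<i}e^*_k\otimes(\dots),\\
\eta_\gamma(\bu,u)&=\vp_\gamma(\bu,u)\;\eta_\gamma(\bu)\otimes e^*_i+\textstyle\sum_{k>i}(\dots)\otimes e^*_k .
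\end{aligned}
\end{equation}
The families $\{\xi_\gamma\}$ and $\{\eta_\gamma\}$ are dual bases.
\end{lemma}

\begin{proof}
The first formula is preserved by reordering $\bu$, so let $\bu$ have decreasing colors. Start from the decreasing ordering of
$\{u,\bu\}$ in which $u$ is the first variable of color $i$. Move $u$ to the left through all variables $v$ of larger color, applying
$R(v,u)$ each time. The first factor ends up as $e_i$ only if each $R(v,u)$ acts by its exchange term, whose coefficient is
$1/f(v,u)=1/\vp_\gamma(u,v)$. Otherwise it is $e_k$ with $k>i$. The remaining factors of $\vp_\gamma(u,\bu)^{-1}$ come from
$\Phi_\gamma^{-1}$ in \eqref{GT0}. The second formula is proved by moving $u$ to the right, and the other two follow from
\eqref{mirGT}.

By \eqref{GT1} the pairing $\langle\eta_\beta,\xi_\gamma\rangle$ does not depend on the ordering. Placing any $u$ first and then last,
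we see that it vanishes unless $\beta(u)=\gamma(u)$. For $\beta=\gamma$ it equals $1$, by \eqref{end} and induction. There are
$N^M$ colorings, so we have dual bases.
\end{proof}

\subsection{Transition coefficients}

For colorings $\beta$ and $\gamma$ of $\{\bu,\bv\}$ define
\begin{equation}\label{F}
\begin{aligned}
F_{\beta\gamma}(\bu|\bv;p)&=\vp_\gamma(\bu,\bv)\;\bigl\langle\eta_\beta(\bu)\otimes\eta_\beta(\bv),\,\xi_\gamma(\bu,\bv)\bigr\rangle,\\
\overline F_{\beta\gamma}(\bu|\bv;p)&=\vp_\gamma(\bu,\bv)^{-1}\bigl\langle\eta_\gamma(\bu,\bv),\,\xi_\beta(\bu)\otimes\xi_\beta(\bv)\bigr\rangle .
\end{aligned}
\end{equation}
Here $p$ is the height {\it between the two factors} of the tensor product. These functions are symmetric in $\bu$ and in $\bv$,
and vanish unless $\wh\beta=\wh\gamma$. By duality,
\begin{equation}\label{split}
\xi_\gamma(\bu,\bv)=\vp_\gamma(\bu,\bv)^{-1}\sum_\beta F_{\beta\gamma}(\bu|\bv)\;\xi_\beta(\bu)\otimes\xi_\beta(\bv).
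\end{equation}

\begin{lemma}\label{L-red}
The function $F_{\beta\gamma}(\bu|\bv)$ vanishes unless $\gamma\le\beta$ on $\bu$ and $\gamma\ge\beta$ on $\bv$. The function
$\overline F_{\beta\gamma}(\bu|\bv)$ vanishes unless the opposite inequalities hold. If $\bu\Rightarrow\{\bu_{\so},\bu_{\st}\}$,
$\bv\Rightarrow\{\bv_{\so},\bv_{\st}\}$, and $\beta=\gamma$ on $\{\bu_{\st},\bv_{\st}\}$, then
\begin{equation}\label{red}
\begin{aligned}
F_{\beta\gamma}(\bu|\bv;p)&=\vp_{\beta/\gamma}(\bu_{\st},\bu_{\so})\,\vp_{\beta/\gamma}(\bv_{\so},\bv_{\st})\,F_{\beta\gamma}(\bu_{\so}|\bv_{\so};p),\\
\overline F_{\beta\gamma}(\bu|\bv;p)&=\vp_{\gamma/\beta}(\bu_{\st},\bu_{\so})\,\vp_{\gamma/\beta}(\bv_{\so},\bv_{\st})\,\overline F_{\beta\gamma}(\bu_{\so}|\bv_{\so};p).
\end{aligned}
\end{equation}
Finally,
\begin{equation}\label{mirF}
\overline F_{\beta\gamma}(\bu|\bv;p)=\vp_{\gamma/\beta}(\bu,\bu)\,\vp_{\gamma/\beta}(\bv,\bv)\,F_{\beta\gamma}(\bv|\bu;\delta-p).
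\end{equation}
\end{lemma}

\begin{proof}
Place $u\in\bu$ first. By \eqref{end}, the index $k$ of the first tensor factor in $F_{\beta\gamma}$ satisfies
$\gamma(u)\le k\le\beta(u)$. If $\beta(u)=\gamma(u)$, only the leading terms of \eqref{end} contribute, and removing $u$ produces the
factor $\vp_{\beta/\gamma}(u,\bu)$. The height between the two factors does not change. A variable $v\in\bv$ is treated by placing
it last. The same argument applies to $\overline F_{\beta\gamma}$. Equation \eqref{mirF} follows from \eqref{mirGT}.
\end{proof}

\begin{lemma}\label{L-chain}
Let $k_0<\dots<k_\ell$ and $\gamma(v_a)=k_a$. Put $\beta^\pm(v_a)=k_{a\pm1}$, with subscripts taken modulo $\ell+1$. Then
\begin{align}
F_{\beta^+\gamma}(v_0,\dots,v_{\ell-1}|v_\ell;p)&=\prod_{a=1}^\ell G(v_a-v_{a-1},\,p_{k_0k_a}),\label{ch1}\\
F_{\beta^-\gamma}(v_0|v_1,\dots,v_\ell;p)&=\prod_{a=1}^\ell G(v_a-v_{a-1},\,p_{k_{a-1}k_\ell}).\label{ch2}
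\end{align}
\end{lemma}

\begin{proof}
Let $q$ be the height at the left end, so that $p_{k_0k_a}=q_{k_0}-q_{k_a}$ in \eqref{ch1}. The left side of \eqref{ch1} is
$\prod_{a<b}f(v_b,v_a)$ times the coordinate of $\xi_\gamma(v_0,\dots,v_\ell;q)$ at
$e_{k_1}\otimes\dots\otimes e_{k_\ell}\otimes e_{k_0}$. For $\ell=1$ the claim follows from
$\xi_\gamma(v_0,v_1)=R(v_1,v_0)\,e_{k_1}\otimes e_{k_0}$.

For $\ell>1$ split off $v_0$ by \eqref{split}. By lemma~\ref{L-red} only one term has first factor $e_{k_1}$. In this term $v_1$
receives the color $k_0$ and $v_2,\dots,v_\ell$ keep their colors. By \eqref{red} and the case $\ell=1$ its coefficient is
$G(v_1-v_0,q_{k_0}-q_{k_1})/\prod_{b>0}f(v_b,v_0)$. We are left with the same problem for the colors $k_0<k_2<\dots<k_\ell$. The
left height is now $q+\wh{k_1}$, which has the same coordinates as $q$ for these colors. This proves \eqref{ch1} by induction.

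For \eqref{ch2} split off $v_\ell$ instead. In the only term with last factor $e_{k_{\ell-1}}$ the variable $v_{\ell-1}$ receives the
color $k_\ell$. Its coefficient is $G(v_\ell-v_{\ell-1},q_{k_{\ell-1}}-q_{k_\ell})/\prod_{a<\ell}f(v_\ell,v_a)$, and induction applies
again.
\end{proof}

\subsection{Bethe vectors}

Let $\bT(\bu;p)=T_{12}(u_1)\cdots T_{M,M+1}(u_M)$, a map $V^{\otimes M}\otimes\mathcal H\to\mathcal H\otimes V^{\otimes M}$. Its matrix
elements
\begin{equation}\label{Tbg}
T_{\beta\gamma}(\bu;p)=\bigl(1\otimes\eta_\beta(\bu)\bigr)\,\bT(\bu;p)\,\bigl(\xi_\gamma(\bu)\otimes1\bigr)
\end{equation}
are operators in $\mathcal H$ that add $\wh\gamma-\wh\beta$ to the weight. By \eqref{RTT} and \eqref{GT1} they do not depend on the
ordering of $\bu$.

\begin{lemma}\label{L-vac}
We have $T_{\beta\gamma}(\bu;p)|0\rangle=0$ unless $\beta\le\gamma$. If $\bu\Rightarrow\{\bu_{\so},\bu_{\st}\}$ and $\beta=\gamma$ on
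$\bu_{\st}$, then
\begin{equation}\label{Tred}
T_{\beta\gamma}(\bu;p)|0\rangle=\lambda_\gamma(\bu_{\st})\,\vp_{\beta/\gamma}(\bu_{\so},\bu_{\st})\,T_{\beta\gamma}(\bu_{\so};p)|0\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Place $u$ last, so that $T(u)$ acts directly on $|0\rangle$. By \eqref{end} and \eqref{vac}, an entry $T_{ij}(u)$ contributes only if
$\beta(u)\le i\le j\le\gamma(u)$. If $\beta(u)=\gamma(u)$, we get $\lambda_\gamma(u)$ times the leading terms of \eqref{end}.
\end{proof}

\begin{Def}
The Bethe vector and the dual Bethe vector are
\begin{equation}\label{BV}
\mathbb B(\bt;p)=T_{\kappa\kp}(\bt;p)|0\rangle,\qquad
\mathbb C(\bs;p)=\omega(\bs)\,\langle0|T_{\kp\kappa}(\bs;p-\wh\kappa),\qquad \omega(\bs)=\vp_{\kappa/\kp}(\bs,\bs).
\end{equation}
\end{Def}

If $\bt$ is ordered by increasing level, then $\eta_\kappa$ is a multiple of a basis covector and $\xi_\kp$ is a product of
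$R$-matrices applied to a multiple of a basis vector. Thus \eqref{BV} is the dynamical version of the usual trace formula
\cite{TV13,BR08}. With $r_k=\#\bt^k$, the weight of $\mathbb B(\bt;p)$ is
\begin{equation}\label{nu}
\nu=\mu+\sum_{k=1}^{N-1}r_k\bigl(\wh{k+1}-\wh k\bigr).
\end{equation}

\section{General form of the scalar product\label{S-GF}}

The scalar product at the height $p$ is $S(\bs|\bt;p)=\mathbb C(\bs;p)\mathbb B(\bt;p)$. By conservation of weight it vanishes unless
$\#\bs^k=\#\bt^k$ for all $k$, which we assume from now on. We use two colorings of $\{\bs,\bt\}$:
\begin{equation}\label{sigma}
\sigma=\kp\text{ on }\bs,\quad\sigma=\kappa\text{ on }\bt;\qquad\qquad \sigma'=\kappa\text{ on }\bs,\quad\sigma'=\kp\text{ on }\bt .
\end{equation}

\begin{Def}
The highest coefficient is $Z(\bs|\bt;p)=\omega(\bs)\,F_{\sigma\sigma'}(\bs|\bt;p)$.
\end{Def}

It depends only on the $R$-matrix. Explicit formulas for it are given in theorems~\ref{T-HC} and~\ref{T-det}.

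\begin{thm}\label{T-sum}
For any $m$, $n$, any grading and any model \eqref{RTT}, \eqref{vac}, the scalar product of generic Bethe vectors is
\begin{multline}\label{sum}
S(\bs|\bt;p)=\sum\lambda_\kappa(\bs_{\so})\lambda_\kp(\bs_{\st})\,\lambda_\kp(\bt_{\so})\lambda_\kappa(\bt_{\st})\;
\Omega(\bs_{\st}|\bs_{\so})\,\Omega(\bt_{\so}|\bt_{\st})\\
\times Z(\bs_{\so}|\bt_{\so};p+\nu)\;Z(\bt_{\st}|\bs_{\st};\delta-p).
\end{multline}
The sum runs over the partitions $\bs\Rightarrow\{\bs_{\so},\bs_{\st}\}$, $\bt\Rightarrow\{\bt_{\so},\bt_{\st}\}$ with
$\#\bs^k_{\so}=\#\bt^k_{\so}$ for every $k$, and $\nu$ is the weight \eqref{nu} of the full vector $\mathbb B(\bt;p)$.
\end{thm}

We turn to the norm. Number all the Bethe parameters as $t_1,\dots,t_r$, and put $\alpha(u)=\lambda_k(u)/\lambda_{k+1}(u)$ for a
variable of level $k$. We call a generic collection $\bt$ {\it on-shell} if
\begin{equation}\label{BE}
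\nu_i-\nu_j\in\ZZ\quad\text{for all }i,j,\qquad\text{and}\qquad
\alpha(t_a)\frac{\Omega(\bt_a|t_a)}{\Omega(t_a|\bt_a)}=1\quad\text{for all }a.
\end{equation}
Here $\lambda_k$ and $\lambda_{k+1}$ are supposed to be holomorphic and nonzero near $\bt^k$. The first condition is the usual zero
weight condition of a periodic face model, and the second is the system of Bethe equations. The Gaudin matrix is
\begin{equation}\label{Gaud}
\mathcal G_{ab}=-c_0\frac{\partial}{\partial t_b}\log\Bigl(\alpha(t_a)\frac{\Omega(\bt_a|t_a)}{\Omega(t_a|\bt_a)}\Bigr),
\qquad c_0=\frac{[c]}{[0]'} .
\end{equation}

A state of a face model is a function of $p$, and the pairing of states includes an average over $p$. Let $\mathcal A$ be the space
of meromorphic functions of $p$ that have period $1$ in each $p_i$ and become entire after multiplication by finitely many factors
$[p_i-p_j+kc]$, $i\ne j$, $k\in\ZZ$. A {\it total difference} is a function $\sum_i\bigl(A_i(p)-A_i(p-\wh i)\bigr)$ with
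$A_i\in\mathcal A$. A {\it mean} is a linear functional on $\mathcal A$ that kills total differences and takes the value $1$ on the
constant $1$. Appendix~\ref{A-mean} gives means for every real $c$ and for every $c$ of infinite order modulo $\ZZ+\tau\ZZ$. For
rational $c$, summation over the heights of the cyclic model is an example.

\begin{thm}\label{T-norm}
Let $\bt$ be on-shell. Then $S(\bt|\bt;p)=\lim_{\bs\to\bt}S(\bs|\bt;p)$ exists and
\begin{equation}\label{norm}
S(\bt|\bt;p)=\lambda_\kp(\bt)^2\prod_{a\ne b}\Omega(t_a|t_b)\;\det\mathcal G\;+\;\text{a total difference}.
\end{equation}
In particular, every mean of $S(\bt|\bt;p)$ equals the first term on the right.
\end{thm}

The total difference cannot be omitted. For $\mathfrak{gl}(2)$ and $r=1$ it equals
$c_0\lambda_2(t)^2\,\partial_x\log\bigl([x+c]/[x-c]\bigr)$ at $x=p_1-p_2$. It is absent in the vertex limits of remark~\ref{R-lim}.

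\section{Vacuum expectation values\label{S-VE}}

\begin{prop}\label{P-X}
The operator $X(\bu;p)=\langle0|\bT(\bu;p)|0\rangle$ in $V^{\otimes M}$ equals
\begin{equation}\label{X}
X(\bu;p)=\sum_\gamma\lambda_\gamma(\bu)\;\xi_\gamma(\bu;p+\mu)\,\eta_\gamma(\bu;p).
\end{equation}
\end{prop}

\begin{proof}
The matrix element $\langle0|T_{\beta\gamma}(\bu;p)|0\rangle$ vanishes unless $\wh\beta=\wh\gamma$ and, by lemma~\ref{L-vac},
$\beta\le\gamma$. These conditions force $\beta=\gamma$. In that case \eqref{Tred} gives $\lambda_\gamma(\bu)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T-sum}]
By \eqref{BV},
\begin{equation}\label{SX}
S(\bs|\bt;p)=\omega(\bs)\bigl\langle\eta_\kp(\bs)\otimes\eta_\kappa(\bt),\;
X(\bs,\bt;p-\wh\kappa)\;\xi_\kappa(\bs)\otimes\xi_\kp(\bt)\bigr\rangle .
\end{equation}
The height between the two vectors is $p$, and the height between the two covectors is $p+\nu$. Substituting \eqref{X} we get
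\begin{equation}\label{SFF}
S(\bs|\bt;p)=\omega(\bs)\sum_\gamma\lambda_\gamma(\bs)\lambda_\gamma(\bt)\,
F_{\sigma\gamma}(\bs|\bt;p+\nu)\,\overline F_{\sigma'\gamma}(\bs|\bt;p).
\end{equation}
By lemma~\ref{L-red} a term vanishes unless $\kappa\le\gamma\le\kp$ on both $\bs$ and $\bt$. Such a coloring is the same as a pair of
partitions: $\gamma=\kappa$ on $\{\bs_{\so},\bt_{\st}\}$ and $\gamma=\kp$ on $\{\bs_{\st},\bt_{\so}\}$. The condition
$\wh\gamma=\wh\sigma$ means that $\#\bs^k_{\so}=\#\bt^k_{\so}$ for all $k$.

Now $\gamma=\sigma$ on $\{\bs_{\st},\bt_{\st}\}$ and $\gamma=\sigma'$ on $\{\bs_{\so},\bt_{\so}\}$. Hence \eqref{red} and \eqref{mirF} give
\begin{align*}
F_{\sigma\gamma}(\bs|\bt;p+\nu)&=\vp_{\kp/\gamma}(\bs_{\st},\bs_{\so})\,\vp_{\kappa/\gamma}(\bt_{\so},\bt_{\st})\;
Z(\bs_{\so}|\bt_{\so};p+\nu)/\omega(\bs_{\so}),\\
\overline F_{\sigma'\gamma}(\bs|\bt;p)&=\vp_{\gamma/\kappa}(\bs_{\so},\bs_{\st})\,\vp_{\gamma/\kp}(\bt_{\st},\bt_{\so})\;
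Z(\bt_{\st}|\bs_{\st};\delta-p)/\omega(\bs_{\st}).
\end{align*}
We also have
$\omega(\bs)=\omega(\bs_{\so})\omega(\bs_{\st})\vp_{\kappa/\kp}(\bs_{\so},\bs_{\st})\vp_{\kappa/\kp}(\bs_{\st},\bs_{\so})$.
The factors $\vp$ and $\omega$ in \eqref{SFF} therefore combine into
\[
\vp_{\kappa/\gamma}(\bs_{\st},\bs_{\so})\,\vp_{\gamma/\kp}(\bs_{\so},\bs_{\st})\cdot
\vp_{\kappa/\gamma}(\bt_{\so},\bt_{\st})\,\vp_{\gamma/\kp}(\bt_{\st},\bt_{\so}).
\]
By \eqref{Om-phi} this is $\Omega(\bs_{\st}|\bs_{\so})\,\Omega(\bt_{\so}|\bt_{\st})$.
\end{proof}

\section{Highest coefficient\label{S-HC}}

\subsection{Closed formula}

Up to a simple factor, $Z$ is one coordinate of a Gelfand--Tsetlin vector. We compute all such coordinates.

Let $\gamma$ be a coloring of $u_1,\dots,u_M$, and let $I=(i_1,\dots,i_M)$ be a rearrangement of its values. Put
$A^l=\{u:\gamma(u)\le l\}$. An {\it array} consists of a bijection $a\mapsto u^l_a$ from $\{a:i_a\le l\}$ onto $A^l$ for each
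$l<N$, together with $u^N_a=u_a$. Thus $u_a^l$ is defined for $i_a\le l\le N$. Given a height $q$, let
$q^{(a)}=q+\wh{i_1}+\dots+\wh{i_{a-1}}$, and define
\begin{equation}\label{W}
W_{I\gamma}(\bu;q)=\sum_{\rm arrays}\ \prod_aY_a\prod_{a<b}Y_{ab},
\end{equation}
where, in the notation \eqref{pij},
\begin{align*}
Y_a&=\prod_{l>i_a}\frac{G\bigl(u^l_a-u^{l-1}_a,\,q^{(a)}_{i_al}\bigr)}{f(u^l_a,u^{l-1}_a)}\;\chi_l(u^l_a,u^{l-1}_a),\\
Y_{ab}&=\prod_{l=1}^N\frac{f(u^{l-1}_b,u^{l-1}_a)}{f(u^l_b,u^{l-1}_a)}\;
\frac{\chi_l(u^{l-1}_b,u^l_a)\,\chi_l(u^l_b,u^{l-1}_a)}{\chi_l(u^l_b,u^l_a)\,\chi_l(u^{l-1}_b,u^{l-1}_a)} .
\end{align*}
A factor $f$ or $\chi_l$ with an undefined argument is omitted. At coinciding arguments $G/f=1$ and $1/f=0$, so every term is
finite. For $n=0$, \eqref{W} is a special value of an elliptic weight function of the type studied in \cite{Kon18,RTV19}.

\begin{thm}\label{T-HC}
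The coordinate of $\xi_\gamma(\bu;q)$ at $e_{i_1}\otimes\dots\otimes e_{i_M}$ equals $W_{I\gamma}(\bu;q)$. In particular,
\begin{equation}\label{ZW}
Z(\bs|\bt;p)=\omega(\bs)\,\vp_{\sigma'}(\bs,\bt)\,\Phi_\kp(\bs)\,\Phi_\kappa(\bt)\;W_{I\sigma'}(\bu;p-\wh\kp),
\end{equation}
where $\bu=(\bs^1,\dots,\bs^{N-1},\bt^1,\dots,\bt^{N-1})$ in this order, $i_a=\sigma(u_a)$, and $\wh\kp=\sum_kr_k\,\wh{k+1}$.
\end{thm}

\begin{proof}
Equation \eqref{ZW} follows from the first statement and \eqref{GT0}. We prove the first statement by induction on $M$. Put $u=u_M$
and $k=i_M$, and fix the entries $u^l=u^l_M$, $l\ge k$. Let $B^l=A^l\setminus\{u^l\}$ for $l\ge k$ and $B^l=A^l$ for $l<k$.

The product $\prod_{a<M}Y_{aM}$ depends only on the $u^l$, and it contains $1/f(u^l,B^{l-1})$. Thus it vanishes unless
$B^1\subset\dots\subset B^N$. In the latter case $B^l=\{w:\beta(w)\le l\}$ for a coloring $\beta\ge\gamma$ of $\bu_M$. Setting
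$\beta(u)=k$, we obtain exactly once every coloring with $\beta(u)=k$ and $\wh\beta=\wh\gamma$ that lemma~\ref{L-red} allows in
$F_{\beta\gamma}(\bu_M|u)$. The remaining entries form an array for $\beta$. By \eqref{split} it suffices to show that
\begin{equation}\label{step}
Y_M\prod_{a<M}Y_{aM}=\frac{F_{\beta\gamma}(\bu_M|u;q^{(M)})}{\vp_\gamma(\bu_M,u)} .
\end{equation}

The sets $B^l$ are nested precisely when, for each $l\ge k$, either $u^l=u^{l-1}$ or $\gamma(u^l)=l$. Hence the distinct terms
$v_0,\dots,v_\ell=u$ of the sequence $u^k,\dots,u^N$ have colors $k=k_0<\dots<k_\ell$. On these variables $\beta$ is the coloring
$\beta^+$ of lemma~\ref{L-chain}, and on the others $\beta=\gamma$. The product over $l$ in $Y_{aM}$ telescopes:
\[
\prod_{a<M}Y_{aM}=\prod_{w\in\bu_M}\frac{f(u^j,w)}{f(u,w)}\,\frac{\chi_j(u^{j-1},w)}{\chi_j(u^j,w)},\qquad j=\beta(w).
\]
If $\beta(w)=\gamma(w)$, then by \eqref{phi} the factor of $w$ equals
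$\vp_{\beta/\gamma}(w,\{v_0,\dots,v_{\ell-1}\})/\vp_\gamma(w,u)$. If $w=v_{a-1}$, then $j=k_a$, $u^{j-1}=w$ and $u^j=v_a$. The factor of
$w$ times the factor $l=j$ of $Y_M$ is then $G\bigl(v_a-v_{a-1},q^{(M)}_{k_0k_a}\bigr)/\vp_\gamma(w,u)$. All other factors of $Y_M$
equal $1$. By \eqref{red} and \eqref{ch1} the total is the right side of \eqref{step}.
\end{proof}

\subsection{Residues}

\begin{lemma}\label{L-res}
Let $\bt$ be generic, and number $\bs$ so that $s_a$ and $t_a$ have the same level. Then $Z(\bs|\bt;p)/\prod_ag(t_a,s_a)$ is
holomorphic near $\bs=\bt$, and
\begin{equation}\label{res}
\lim_{s_a\to t_a}\frac{Z(\bs|\bt;p)}{g(t_a,s_a)}=\Omega(t_a|\bs_a)\,\Omega(\bt_a|t_a)\;Z(\bs_a|\bt_a;p).
\end{equation}
For subcollections of $\bs$ and $\bt$, the only poles of $Z$ near $\bs=\bt$ are the simple poles at $s_a=t_a$ for which both variables
are present, and \eqref{res} holds at each of them.
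\end{lemma}

\begin{proof}
By \eqref{GT0}, \eqref{GT1} and $R(u,u)=1$, the vector $\xi_{\sigma'}(\bs,\bt)$ is regular at coinciding arguments. The only singular
factors in the definition of $Z$ are thus the $f(t_a,s_a)$ in $\vp_{\sigma'}(\bs,\bt)$.

Place $s_a$ last in $\bs$ and $t_a$ first in $\bt$. Since $R(u,u)=1$, at $s_a=t_a$ we have $\xi_{\sigma'}=\xi_\gamma$, where $\gamma$ is
$\sigma'$ with the colors of $s_a$ and $t_a$ exchanged. Then $\gamma=\sigma$ on these two variables. By \eqref{red} the left side of
\eqref{res} is $Z(\bs_a|\bt_a;p)$ times the value at $s_a=t_a$ of
\[
\Bigl(\frac{\omega(\bs)}{\omega(\bs_a)}\,\vp_{\sigma/\gamma}(s_a,\bs_a)\,\vp_{\sigma'/\gamma}(\bs_a,t_a)\Bigr)
\Bigl(\vp_{\sigma/\gamma}(\bt_a,t_a)\,\vp_{\sigma'/\gamma}(s_a,\bt_a)\Bigr).
\]
By \eqref{Om-phi} the two brackets are $\Omega(t_a|\bs_a)$ and $\Omega(\bt_a|t_a)$.
\end{proof}

\section{Determinant representation for $\mathfrak{gl}(2|1)$\label{S-21}}

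In this section $N=3$ and $(\ve_1,\ve_2,\ve_3)=(1,1,-1)$. Put $a=r_1$, $b=r_2$, $\bw=\{\bs^2,\bt^1\}$, and
\[
x=p_1-p_2,\qquad y=|\bs^1|-|\bt^1|-p_{23}.
\]
Define a square matrix $\mathcal J(\zeta)$ with rows $j=1,\dots,a+b$ by
\begin{equation}\label{J}
\begin{aligned}
\mathcal J_{jk}&=h(w_j,\bs^1)\bigl(G(w_j-s^1_k,y)-\zeta\,G(w_j-s^1_k+c,y)\bigr),&& k=1,\dots,a,\\
\mathcal J_{j,a+k}&=h(w_j,\bt^1)\,G(t^2_k-w_j,p_{23}),&& k=1,\dots,b.
\end{aligned}
\end{equation}
Let $\mathcal L$ be the linear functional on polynomials in $\zeta$ given by
\begin{equation}\label{L}
\mathcal L(\zeta^k)=\frac{[x]\,[x-y+kc]}{[x+kc]} .
\end{equation}

\begin{thm}\label{T-det}
The highest coefficient of the elliptic $\mathfrak{gl}(2|1)$ model is
\begin{equation}\label{Zdet}
Z(\bs|\bt;p)=\frac{\Delta(\bw)\Delta'(\bs^1)\Delta'(\bt^2)}{[p_{13}]}\;\mathcal L\Bigl(\det_{a+b}\mathcal J(\zeta)\Bigr).
\end{equation}
\end{thm}

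\begin{proof}
Write $\eta_i$ for the covector of the constant coloring $i$. By \eqref{GT0} and \eqref{F},
\[
Z=\frac{f(\bw,\bs^1)f(\bt^2,\bs^1)f(\bt^2,\bw)}{h(\bs^2,\bs^2)}\,
\bigl\langle\eta_2(\bs^1)\otimes\eta_3(\bs^2)\otimes\eta_1(\bt^1)\otimes\eta_2(\bt^2),\;\xi_{\sigma'}(\bs^1,\bw,\bt^2)\bigr\rangle,
\]
where $\sigma'$ gives the colors $1,2,3$ to $\bs^1,\bw,\bt^2$. We evaluate the pairing in three steps, using \eqref{split},
lemma~\ref{L-red}, and the functions $K_{ij}$ of appendix~\ref{A-DW}. In each step the height at which $K_{ij}$ occurs has the same
$i$-th and $j$-th coordinates as $p$.

First split off $\bs^1$, which must receive the color $2$. Then $\bt^2$ keeps its color, and we get a sum over partitions
$\bw\Rightarrow\{\bw_{\so},\bw_{\st}\}$ with $\#\bw_{\so}=a$, in which $\bw_{\so}$ has color $1$ and $\bw_{\st}$ has color $2$. Next split
off $\bt^2$, which must also receive the color $2$. This forces $\bw_{\st}$ to take the color $3$. Finally, pair the remaining vector
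with $\eta_3(\bs^2)\otimes\eta_1(\bt^1)$. With $\bs^2_{\so}=\bs^2\cap\bw_{\so}$, $\bt^1_{\st}=\bt^1\cap\bw_{\st}$ and so on, the three
steps give the factors
\[
\frac{K_{12}(\bw_{\so}|\bs^1)\,f(\bw_{\st},\bw_{\so})}{f(\bw,\bs^1)\,f(\bt^2,\bs^1)},\qquad
\frac{K_{23}(\bt^2|\bw_{\st})}{f(\bt^2,\bw)},\qquad
\frac{K_{13}(\bt^1_{\st}|\bs^2_{\so})\,h(\bs^2_{\so},\bs^2_{\st})}{f(\bt^1_{\st},\bs^2_{\so})\,h(\bt^1_{\st},\bs^2_{\st})} .
\]
This is a graded elliptic analog of the trilinear formula of \cite{Whe14}. Insert \eqref{Kodd} for $K_{23}$ and $K_{13}$ and write
$f=gh$. The factors $h$ combine into $h(\bw_{\st},\bw)/h(\bw_{\st},\bs^2)=h(\bw_{\st},\bt^1)$. Since
$|\bt^1_{\st}|-|\bs^2_{\so}|=|\bt^1|-|\bw_{\so}|$, we find
\begin{multline}\label{Zsum}
Z=\sum K_{12}(\bw_{\so}|\bs^1)\,\frac{\bigl[|\bt^1|-|\bw_{\so}|+p_{13}\bigr]}{[p_{13}]}\;g(\bw_{\st},\bw_{\so})\\
\times h(\bw_{\st},\bt^1)\,g(\bt^2,\bw_{\st})\frac{\bigl[|\bt^2|-|\bw_{\st}|+p_{23}\bigr]}{[p_{23}]} .
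\end{multline}
By \eqref{Frob}, the second line is $\Delta(\bw_{\st})\Delta'(\bt^2)$ times the minor of $\mathcal J$ in the rows $\bw_{\st}$ and the last
$b$ columns. For $K_{12}$ we use \eqref{Ros}. Our choice of $y$ gives $x-y+|\bs^1|=|\bt^1|+p_{13}$, so the denominator in \eqref{Ros}
cancels the theta function in the numerator of the first line. What remains of $K_{12}$ is $\Delta(\bw_{\so})\Delta'(\bs^1)$ times
$\mathcal L$ applied to the complementary minor. Finally, $\Delta(\bw_{\so})\Delta(\bw_{\st})g(\bw_{\st},\bw_{\so})$ is $\Delta(\bw)$ times the
sign of the partition. Hence \eqref{Zsum} is the Laplace expansion of \eqref{Zdet}.
\end{proof}

The functional $\mathcal L$ already appears in the formula of \cite{Ros09} for the elliptic DWPF, which is the case $b=0$. In the vertex
limits $\mathcal L(\zeta^k)/[p_{13}]$ becomes a geometric progression in $k$, so \eqref{Zdet} becomes an ordinary determinant. In the
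rational limit this progression is identically $1$, and the entries \eqref{J} at $\zeta=1$ become
\[
h(w_j,\bs^1)\frac{g(w_j,s^1_k)}{h(w_j,s^1_k)}\qquad\text{and}\qquad -h(w_j,\bt^1)\,g(w_j,t^2_k).
\]
Thus $Z(\bs|\bt)$ tends to $(-1)^bZ_{a,b}(\bs^1;\bt^1|\bs^2;\bt^2)$ in the notation of \cite{HLPRS16}. After division by the normalization
$(-1)^b\lambda_2(\bs)\lambda_2(\bt)f(\bs^2,\bs^1)f(\bt^2,\bt^1)$, equation \eqref{sum} becomes the sum formula of that paper.

\section{Norm of on-shell Bethe vectors\label{S-norm}}

\subsection{Action of the transfer matrix}

The transfer matrix acts on functions of $p$ by $(\mathcal T(z)\Psi)(p)=\sum_iT_{ii}(z;p)\Psi(p+\wh i)$. For $n=0$ the next statement is
the nested Bethe ansatz of \cite{FV96,HSY03}. We include a proof because we will reuse it.

\begin{prop}\label{P-eig}
If $\bt$ is on-shell, then $\mathcal T(z)\mathbb B(\bt)=\Lambda(z|\bt)\mathbb B(\bt)$, where
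\[
\Lambda(z|\bt)=\sum_{i=1}^N\lambda_i(z)f_i(\bt^i,z)f_i(z,\bt^{i-1}).
\]
\end{prop}

\begin{proof}
Fix $i$ and extend $\kappa$ and $\kp$ to $\{z,\bt\}$ by giving $z$ the color $i$. Expanding $e_i^*\otimes\eta_\kappa(\bt)$ and
$e_i\otimes\xi_\kp(\bt)$ in the Gelfand--Tsetlin bases, we get
\[
T_{ii}(z;p)\mathbb B(\bt;p+\wh i)=\sum_{\beta,\gamma}\vp_{\gamma/\beta}(z,\bt)\,F_{\kappa\beta}(z|\bt;p+\nu+\wh i)\,
\overline F_{\kp\gamma}(z|\bt;p+\wh i)\;T_{\beta\gamma}(z,\bt;p)|0\rangle .
\]
Put $j=\beta(z)$ and $k=\gamma(z)$. By lemmas~\ref{L-red} and~\ref{L-vac}, a nonzero term has $j\le i\le k$, and
$\kappa\le\beta\le\gamma\le\kp$ on $\bt$. By conservation of weight, the variables with $\beta=\kp$ form a set
$\bu_-=\{u_j,\dots,u_{i-1}\}$, and those with $\gamma=\kappa$ form a set $\bu_+=\{u_i,\dots,u_{k-1}\}$, where $u_l\in\bt^l$. Let $\bv$ be
the rest of $\bt$.

If $j=i=k$, the term is $\lambda_i(z)\vp_{\gamma/\beta}(z,\bt)\vp_{\beta/\gamma}(\bt,z)\mathbb B(\bt;p)$ by \eqref{Tred}. By \eqref{phi} and
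\eqref{fi} this is the $i$-th term of $\Lambda(z|\bt)\mathbb B(\bt;p)$.

Let $j<k$ and put $u_{j-1}=u_k=z$. We apply \eqref{red} and \eqref{ch2} to $F$, then \eqref{red}, \eqref{mirF} and \eqref{ch1} to
$\overline F$, and \eqref{Tred} to the vector. Since $\nu_l-\nu_i\in\ZZ$, the result is
\begin{align*}
F_{\kappa\beta}&=\vp_{\kappa/\beta}(\bu_-,\{\bu_+,\bv\})\prod_{l=j}^{i-1}G(u_l-u_{l-1},p_l-p_i),\\
\overline F_{\kp\gamma}&=\vp_{\gamma/\kp}(\bu_+,\{\bu_-,\bv\})\prod_{l=i+1}^{k}G(u_l-u_{l-1},p_l-p_i),\\
T_{\beta\gamma}(z,\bt;p)|0\rangle&=\lambda_\kp(\bu_-)\lambda_\kappa(\bu_+)\,\vp_{\beta/\gamma}(\{z,\bv\},\{\bu_-,\bu_+\})\,
T_{\beta\gamma}(z,\bv;p)|0\rangle .
\end{align*}
By \eqref{Om-phi} the term therefore equals
\begin{equation}\label{unw}
D_i\prod_{\substack{l=j\\ l\ne i}}^kG(u_l-u_{l-1},p_l-p_i)\cdot\vp_{\gamma/\beta}(z,\bv)\,T_{\beta\gamma}(z,\bv;p)|0\rangle,
\end{equation}
where $D_i=\lambda_\kp(\bu_-)\lambda_\kappa(\bu_+)\,\Omega(\bu_-|\bv)\,\Omega(\bv|\bu_+)\,\Omega(\bu_-|\bu_+)$.

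Now fix $j$, $k$ and $u_j,\dots,u_{k-1}$, and let $i$ run from $j$ to $k$. The factor after the dot in \eqref{unw} does not depend on
$i$. The function $\Omega(u|v)$ equals $1$ when the level of $u$ exceeds that of $v$. Hence $D_i/D_{i+1}$ is the left side of the Bethe
equation \eqref{BE} for $u_i$, and $D_i$ does not depend on $i$ either. It remains to note that
\[
\sum_{i=j}^k\ \prod_{l\ne i}G(u_l-u_{l-1},p_l-p_i)=0 .
\]
Indeed, $\prod_{l=j}^kG(u_l-u_{l-1},p_l-x)$ is an elliptic function of $x$, because $u_{j-1}=u_k$, and the sum above is proportional to
the sum of its residues.
\end{proof}

\subsection{Orthogonality}

In the rest of this section the functions $\lambda_i$ and the weight $\mu$ are arbitrary. We do not assume that they come from a
monodromy matrix. We {\it define} $X$ by \eqref{X} and $S$ by \eqref{SX}, so that \eqref{sum} still holds. Similarly, we define
\[
M_i(\bs|\bt;p)=\omega(\bs)\bigl\langle\eta_\kp(\bs)\otimes e_i^*\otimes\eta_\kappa(\bt),\;
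X(\bs,z,\bt;p-\wh\kappa)\;\xi_\kappa(\bs)\otimes e_i\otimes\xi_\kp(\bt)\bigr\rangle .
\]
In an actual model this is $\mathbb C(\bs;p)T_{ii}(z;p)\mathbb B(\bt;p+\wh i)$.

\begin{lemma}\label{L-orth}
If $\{\bs,z,\bt\}$ is generic and both $\bs$ and $\bt$ are on-shell, then
\begin{equation}\label{orth}
\bigl(\Lambda(z|\bt)-\Lambda(z|\bs)\bigr)S(\bs|\bt;p)=\sum_{i=1}^N\bigl(M_i(\bs|\bt;p)-M_i(\bs|\bt;p-\wh i)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{GT1} the operator \eqref{X} intertwines the $R$-matrices. By \eqref{end}, the component of $X(\bu,u)$ that maps $e_j$ to $e_i$
in the last factor vanishes for $i>j$ and equals $\lambda_i(u)X(\bu)$ for $i=j$. These are the only properties used in
lemma~\ref{L-vac}. That lemma therefore remains true if $T_{\beta\gamma}(\bu;p)|0\rangle$ is replaced by the number
\[
\omega(\bs)\bigl\langle\eta_\kp(\bs)\otimes\eta_\beta(\bu),\,X(\bs,\bu;p-\wh\kappa)\,\xi_\kappa(\bs)\otimes\xi_\gamma(\bu)\bigr\rangle .
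\]
With the same replacement, the proof of proposition~\ref{P-eig} gives $\sum_iM_i(\bs|\bt;p)=\Lambda(z|\bt)S(\bs|\bt;p)$.

By \eqref{mirGT}, $X$ is its own mirror image. Taking the mirror images of the two pairings we obtain
\[
S(\bs|\bt;p)=S(\bt|\bs;\delta-p-\nu),\qquad M_i(\bs|\bt;p-\wh i)=M_i(\bt|\bs;\delta-p-\nu).
\]
Since $\bs$ is on-shell, it follows that $\sum_iM_i(\bs|\bt;p-\wh i)=\Lambda(z|\bs)S(\bs|\bt;p)$.
\end{proof}

\subsection{Proof of theorem~\ref{T-norm}}

Put $\widetilde S=S/\bigl(\lambda_\kp(\bs)\lambda_\kp(\bt)\bigr)$. By \eqref{sum} it depends on the $\lambda_i$ only through the values
$\alpha(s_a)$ and $\alpha(t_a)$, and it is affine in each of them. For the moment we treat these values as independent variables.

{\it The limit.} By lemma~\ref{L-res}, the only singularities of $\widetilde S$ near $\bs=\bt$ are simple poles at $s_a=t_a$. They come from
the partitions in which $s_a$ and $t_a$ both lie in the first subsets or both lie in the second. Applying \eqref{res} to these two
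groups of terms we get
\begin{equation}\label{resS}
\lim_{s_a\to t_a}\frac{\widetilde S(\bs|\bt;p)}{g(t_a,s_a)}=\bigl(\alpha(s_a)-\alpha(t_a)\bigr)\,
\Omega(\bs_a|t_a)\,\Omega(\bt_a|t_a)\;\widetilde S^{\rm mod}(\bs_a|\bt_a;p).
\end{equation}
Here $\widetilde S^{\rm mod}$ is given by the sum formula with the same $\nu$ and with
$\alpha^{\rm mod}(w)=\alpha(w)\Omega(t_a|w)/\Omega(w|t_a)$.

Expand $\widetilde S$ in monomials in the differences $\alpha(s_a)-\alpha(t_a)$. By \eqref{resS}, the coefficient of a monomial can have a
pole at $s_a=t_a$ only if the monomial contains the $a$-th difference. Hence $\widetilde S$ is a polynomial in the quantities
$g(t_a,s_a)\bigl(\alpha(s_a)-\alpha(t_a)\bigr)$, affine in each, whose coefficients are holomorphic at $\bs=\bt$. For holomorphic $\alpha$
these quantities tend to $\alpha(t_a)x_a$, where $x_a=-c_0\alpha'(t_a)/\alpha(t_a)$. So the limit exists. After eliminating the
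$\alpha(t_a)$ by \eqref{BE}, we can write it as
\[
\widetilde S(\bt|\bt;p)=\prod_{a\ne b}\Omega(t_a|t_b)\cdot\mathcal N(\bar x;\bt;p),
\]
where $\mathcal N$ is affine in each of the free variables $x_a$.

{\it The recursion.} Put $\mathcal K_{ab}=-c_0\,\partial_{t_a}\log\bigl(\Omega(t_b|t_a)/\Omega(t_a|t_b)\bigr)$. Since $\Omega$ depends only on
differences, $\mathcal K_{ab}=\mathcal K_{ba}$ and
\[
\mathcal G_{aa}=x_a+\sum_{b\ne a}\mathcal K_{ab},\qquad \mathcal G_{ab}=-\mathcal K_{ab}\quad(a\ne b).
\]
The collection $\bt_a$ is on-shell for $\alpha^{\rm mod}$, and $x^{\rm mod}_b=x_b+\mathcal K_{ab}$. Thus \eqref{resS} and \eqref{BE} give
\[
\partial_{x_a}\mathcal N(\bar x;\bt;p)=\mathcal N(\bar x_a^{\rm mod};\bt_a;p).
\]
The determinant $\det\mathcal G$ satisfies the same recursion, and both functions equal $1$ for $r=0$. Let $r\ge1$ and assume the theorem
for $r-1$. Setting the $x_a$ to zero one at a time then changes $\mathcal N-\det\mathcal G$ only by total differences. At $\bar x=0$ the rows
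of $\mathcal G$ sum to zero, so $\det\mathcal G=0$. It remains to show that $\mathcal N(0;\bt;p)$ is a total difference.

{\it The value at $\bar x=0$.} Choose the $\lambda_i$ to be constant near each $t_a$, with the ratios prescribed by \eqref{BE}. Then
$\bar x=0$, and $\bs=\bt+\varrho$ is on-shell for all small $\varrho$. Choose a level $k$ with $r_k>0$ and a generic point $z$, and set
$\lambda_k(z)=1$ and $\lambda_i(z)=0$ for $i\ne k$. The function $f_k(\bt^k,z)f_k(z,\bt^{k-1})$ is not constant in $z$, because it has poles at
$\bt^k$. Hence $\Lambda(z|\bt)-\Lambda(z|\bt+\varrho)$ does not vanish identically in $\varrho$. It is independent of $p$.

Divide \eqref{orth} by this function and take the constant term of the Laurent expansion at $\varrho=0$. Since $\nu_i-\nu_j\in\ZZ$, each
$M_i$ lies in $\mathcal A$, and its denominators that involve $p$ do not involve $\varrho$. Its Laurent coefficients therefore lie in
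$\mathcal A$ as well. Hence $S(\bt|\bt;p)$ is a total difference, as required.\qed

\section*{Conclusion}

The Reshetikhin formula and the Gaudin formula hold for the elliptic $\mathfrak{gl}(m|n)$ models in every grading. Compared with the
rational case, the sum formula changes in one respect: its two highest coefficients are taken at the heights $p+\nu$ and $\delta-p$. The
norm formula acquires a total difference, which disappears on averaging.

We obtained a determinant for the highest coefficient only for $\mathfrak{gl}(2|1)$. In general \eqref{ZW} is a finite sum of products of
theta functions. We have not treated the Baxter--Belavin vertex models. Their eigenvectors come from the face models by the vertex--face
transformation, and their scalar products require in addition the pairing of states at different heights.

\appendix

\section{Yang--Baxter equation\label{A-YB}}

We use two standard forms of the three-term identity for theta functions:
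\begin{gather}
G(u,x)G(v,y)=G(u,x-y)G(u+v,y)+G(v,y-x)G(u+v,x),\label{Fay}\\
G(u,x)G(-u,x)=d(u)-d(x).\label{Fay2}
\end{gather}
The first line of \eqref{YB} follows from \eqref{Fay2}, from $G(-u,-x)=-G(u,x)$, and from $f_i(u,v)f_i(v,u)=f(u,v)f(v,u)=d(u-v)$.

For the second line we rewrite \eqref{R} in the form of the operator of \cite{SU92}. In a basis vector
$e_{i_1}\otimes e_{i_2}\otimes e_{i_3}$, attach to the $a$-th letter the $i_a$-th coordinate $x_a$ of the height to its left. On two
adjacent letters, $fR$ acts by a term $G(\,\cdot\,,x_{a+1}-x_a)$ that keeps them and a term that exchanges them together with their
numbers. The coefficients of the exchanges in the two directions have product $d(x_{a+1}-x_a)$. This description covers equal letters
too. For them $x_{a+1}-x_a=\pm c$, and the exchange coefficient is $0=d(\pm c)$.

Put $u=u_1-u_2$, $v=u_2-u_3$, $x=x_2-x_1$ and $y=x_3-x_2$, and compare the coefficients of the six orders of the letters. For $321$,
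$231$ and $312$ each side has one term, and the terms agree. For $132$ and $213$ we obtain \eqref{Fay}, with $(x,y)$ replaced by
$(x,x+y)$ and $(x+y,y)$. For $123$ we need, with $w=u+v$,
\[
G(u,x)G(w,y)G(v,x)-G(u,y)G(w,x)G(v,y)=\bigl(d(y)-d(x)\bigr)G(w,x+y).
\]
At fixed $w$ the left side is elliptic in $u$, and its residues at $u=0$ and $u=w$ cancel. Hence it is constant. At $u=-x$ it equals
$-G(-x,y)G(x,y)G(w,x+y)$, which is the right side by \eqref{Fay2}.

\section{Domain wall partition functions\label{A-DW}}

Let $i<j$, $\ve_i=1$ and $\#\bs=\#\bt=\ell$. Define $K_{ij}(\bt|\bs)=F_{\beta\gamma}(\bs|\bt;p)$, where $\gamma$ gives the colors $i,j$ and
$\beta$ gives the colors $j,i$ to $\bs,\bt$. Split off $s_1$ by \eqref{split}. In the terms with first factor $e_j$ exactly one variable
$t_b$ receives the color $i$. Lemmas~\ref{L-red} and~\ref{L-chain} then give
\begin{equation}\label{Krec}
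K_{ij}(\bt|\bs)=\sum_{b=1}^\ell G\bigl(t_b-s_1,\,p_{ij}+(\ell-1)\ve_jc\bigr)\,f(t_b,\bs_1)\,f(\bt_b,t_b)\,
\frac{\chi_j(\bs_1,s_1)}{\chi_j(\bt_b,t_b)}\;K_{ij}(\bt_b|\bs_1).
\end{equation}

If $\ve_j=-1$, the result factorizes (compare \cite{FWZ08}):
\begin{equation}\label{Kodd}
K_{ij}(\bt|\bs)=h(\bs,\bs)\,g(\bt,\bs)\,\frac{\bigl[|\bt|-|\bs|+p_{ij}\bigr]}{[p_{ij}]} .
\end{equation}
Indeed, by \eqref{Krec} and induction this reduces to the identity
\begin{multline*}
\sum_bG\bigl(t_b-z,\,p_{ij}-(\ell-1)c\bigr)\,h(t_b,\bs_1)\,g(\bt_b,t_b)\bigl[|\bt|-t_b-|\bs_1|+p_{ij}\bigr]\\
=h(z,\bs_1)\,g(\bt,z)\bigl[|\bt|-z-|\bs_1|+p_{ij}\bigr]
\end{multline*}
at $z=s_1$. Both sides have period $1$ in $z$, the same constant multiplier under $z\to z+\tau$, and the same residues at $z=t_b$. For
generic $p_{ij}$ an entire function with these multipliers is zero.

If $\ve_j=1$, put $x=p_i-p_j$. Iterating \eqref{Krec} gives
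\[
K_{ij}(\bt|\bs)=\sum_{\pi\in S_\ell}\prod_{a=1}^\ell G\bigl(t_{\pi(a)}-s_a,\,x+(\ell-a+1)c\bigr)
\prod_{a<b}f(t_{\pi(b)},t_{\pi(a)})\,f(t_{\pi(a)},s_b).
\]
Rosengren \cite[Theorems 4.1 and 5.1]{Ros09} proved that, for any generic $y$, this sum equals
\begin{equation}\label{Ros}
\frac{h(\bt,\bs)\Delta(\bt)\Delta'(\bs)}{\bigl[x-y+|\bs|-|\bt|\bigr]}\;
\mathcal L\Bigl(\det_\ell\bigl(G(t_a-s_b,y)-\zeta\,G(t_a-s_b+c,y)\bigr)\Bigr),
\end{equation}
with $\mathcal L$ as in \eqref{L}. His variables $x_a$, $y_a$, $\lambda$, $\gamma$ are our $s_a-c$, $t_a$, $x$, $-y$, measured in units of $c$.
We also use the Frobenius determinant
\begin{equation}\label{Frob}
\Delta'(\bt)\Delta(\bs)\det_\ell G(t_a-s_b,y)=g(\bt,\bs)\,\frac{\bigl[|\bt|-|\bs|+y\bigr]}{[y]} .
\end{equation}

\section{Means\label{A-mean}}

Fix a generic $p^0\in\mathbb C^N$. If $c$ is real, the integral over $p^0+[0,1]^N$ is a mean. If $Lc\in\ZZ$ for a positive integer $L$, so
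is the average over the finite set $p^0+c\,\{0,\dots,L-1\}^N$.

Suppose that $c$ has infinite order modulo $\ZZ+\tau\ZZ$. As a function of $p_N\in\mathbb C/\ZZ$, an element $A\in\mathcal A$ has poles at
points $p_j+kc+l\tau$ with $j<N$, $k$ in a finite set and $l\in\ZZ$. For generic $p_j$ these points are distinct. Call a pole upper if
$l\ge0$ and lower otherwise. Integrate $A$ in $p_N$ over a horizontal segment of length $1$. Add $2\pi i$ times the residues at the upper
poles lying below the segment, and subtract $2\pi i$ times the residues at the lower poles lying above it. Both sums are finite, and the
result does not depend on the segment.

The residues have denominators of the form $\prod[p_i-p_j+kc]$, bounded uniformly in $l$. So the result belongs to the space
$\mathcal A$ in $N-1$ variables. A shift of any $p_j$ by $c$ preserves the division into upper and lower poles. The operation is therefore
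invariant under $p_N\to p_N+c$ and commutes with the shifts of the other variables. It sends $1$ to $1$. Applying it successively to
$p_N,\dots,p_1$ gives a mean.

\end{document}
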